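\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\ybar}{\overline{\boldsymbol{y}}}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}

\begin{document}

\title{A short proof of the existence of a stationary equilibrium in an incomplete-market economy with many goods}
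\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\noindent\textsc{Abstract}:
\begin{quote}
We give a short, self-contained proof of Light's theorem that a Bewley--Huggett exchange economy with many goods and a risk-free bond has a competitive stationary equilibrium. We apply Brouwer's theorem to the time averages of one agent's choices, which removes the need for ergodic theory. We then keep all prices away from the boundary by a single estimate: the average of the value function is bounded in terms of the economy's resources. The proof needs only a continuous, strictly increasing and strictly concave utility function. It uses no differentiability, no Inada conditions, and no ordering of the endowment vectors.
\end{quote}

\newpage

\section{Introduction}

We revisit the existence of equilibrium in the economy of \cite{light2023}. A continuum of agents receive random endowments of several goods and insure themselves by trading one risk-free bond. In a competitive stationary equilibrium (CSE), the wealth distribution reproduces itself and constant prices clear the bond market and every goods market. The economy has many goods, as in \cite{bewley1986}, and an endogenous interest rate, as in \cite{huggett1993}. Because several prices must be found together, the intermediate value arguments available with one good (e.g., \cite{acikgoz2018}) are not enough.

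Theorem 1 in \cite{light2023} states that a CSE exists.\footnote{Our numbering and our description of the proof refer to the arXiv version of that paper.} Its proof, the only one we know for this economy, constructs an excess demand function. This requires showing that the invariant wealth distribution is unique and varies continuously with prices. The behavior of excess demand is then studied separately as a good's price vanishes, as the interest rate vanishes, and as the interest rate becomes large. These steps draw on the long-run theory of the income fluctuation problem in \cite{aiyagari1994}, \cite{chamberlain2000}, \cite{rabault2002} and \cite{acikgoz2018}.

We prove the same theorem, under weaker assumptions, without this theory. The proof has two parts.

\textbf{Time averages.} We follow an agent who starts with zero wealth and average his demands over $T$ periods. These averages are continuous in prices, so Brouwer's theorem applies on any compact convex set of positive prices. Letting $T\to\infty$ gives an invariant distribution, together with prices that maximize the value of excess demand over that set. Whether other invariant distributions exist is irrelevant.

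\textbf{Bounds on prices.} At such prices aggregate consumption is bounded, and by Jensen's inequality so is the average of the value function $V$. Concavity gives
\[
(\text{wealth above the borrowing limit})\times(\text{marginal value of wealth})\leq V .
\]
A very cheap good would make the second factor large. A very low interest rate would loosen the borrowing limit and make the first factor large. Both are therefore ruled out at once. The same inequality, combined with the Euler inequality, rules out an interest rate close to one. Hence the restriction on prices does not bind, and all markets clear.

Section 2 describes the economy and Section 2.1 defines a CSE. Section 3.1 derives the existence theorem from two propositions, Section 3.2 relates the argument to earlier work, and Section 3.3 allows for several types of agents. Section 4 concludes. The two propositions are proved in the Appendix.

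\section{The model}

The model is that of \cite{light2023}. A unit mass of agents consume $n$ goods. Each agent's endowment vectors $\bY_1,\bY_2,\ldots$ are independent copies of a random vector $\bY$ with mean $\ybar$, and there is no aggregate risk. The support $\mathcal{Y}$ of $\bY$ is a compact subset of $\R^n_{++}$, for example a finite one. Agents maximize the expected discounted sum of a utility function $U:\R^n_+\to\R$, with discount factor $\beta\in(1/2,1)$.

\begin{assumption}\label{ass}
$U$ is continuous, strictly concave, and strictly increasing in each coordinate.
\end{assumption}

\cite{light2023} assumes in addition that $U$ is continuously differentiable, that Inada conditions hold, and that $\mathcal{Y}$ is finite with one element strictly larger than the others in every coordinate. Every economy covered there is thus covered here.

Fix prices of goods $\bp\in\R^n_{++}$ and an interest rate $r\in(0,1)$. Savings are bounded below by the natural borrowing limit $\lb$ and above by a ceiling $B$:
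\[
\lb=-\frac{\min_{\by\in\mathcal{Y}}\bp\cdot\by}{r},\qquad B=\frac{\ub\,\sum_{i=1}^n p_i}{(1-r)^2},
\]
where $\ub>0$ is an arbitrary given constant. An agent with wealth $a\geq\lb$ saves an amount $b\in C(a)=[\lb,\min\{a,B\}]$ and spends $a-b$ on goods. His wealth in the next period is $(1+r)b+\bp\cdot\bY$. Since $(1+r)\lb+\min_{\by}\bp\cdot\by=\lb$, this wealth lies in
\[
A=A(\bp,r)=\Big[\lb,\ (1+r)B+\max_{\by\in\mathcal{Y}}\bp\cdot\by\Big].
\]

\subsection{Competitive stationary equilibrium}

For $c\geq0$, let $\bx^*(c,\bp)$ maximize $U$ over $\{\bx\in\R^n_+:\bp\cdot\bx=c\}$, and let $u_{\bp}(c)$ be the maximum. The value function is the unique bounded measurable solution on $A$ of the Bellman equation
\begin{equation}\label{eq:bellman}
V(a)=\max_{b\in C(a)}\ u_{\bp}(a-b)+\beta\,\E V\big((1+r)b+\bp\cdot\bY\big).
\end{equation}
The right-hand side involves only the values of $V$ on $A$, and we use it to define $V(a)$ for all $a\geq\lb$. The maximizer $g(a)$ is the savings policy function. We write
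\[
\bx(a)=\bx^*(a-g(a),\bp),\qquad a'=(1+r)g(a)+\bp\cdot\bY
\]
for the agent's consumption bundle and next wealth. All these objects depend on $(\bp,r)$, which we usually omit from the notation.

A probability measure $\mu$ on $A$ is \emph{invariant} if $a'$ has law $\mu$ whenever $a$ has law $\mu$ and is independent of $\bY$. The aggregate consumption and aggregate savings of a probability measure $\mu$ on $A$ are
\[
\bX=\int\bx(a)\,\mu(da),\qquad S=\int g(a)\,\mu(da).
\]

\begin{definition}
Prices $(\bp,r)\in\R^n_{++}\times(0,1)$, the optimal policies $g$ and $\bx^*$ at these prices, and a probability measure $\mu$ on $A(\bp,r)$ form a CSE if $\mu$ is invariant, $\bX=\ybar$, and $S=0$.
\end{definition}

If $\mu$ is invariant, then $\int a\,d\mu=(1+r)S+\bp\cdot\ybar$. Integrating the budget constraint $\bp\cdot\bx(a)=a-g(a)$ then gives Walras' law, as in \cite{light2023}:
\begin{equation}\label{eq:walras}
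\bp\cdot(\bX-\ybar)=rS.
\end{equation}

\section{Main results}

\subsection{Existence of a CSE}

\begin{theorem}\label{thm}
Under Assumption \ref{ass}, the economy has a CSE.
\end{theorem}

Adding a constant to $U$ does not affect choices, so we take $U(\boldsymbol{0})=0$. We look for prices with $\sum_i p_i=1$, so that $B=\ub/(1-r)^2$.\footnote{Multiplying $\bp$, wealth and savings by the same positive number maps a CSE to a CSE. Hence the theorem also holds under the normalization $\sum_i p_i+r=1$ used in \cite{light2023}.} For $0<\epsilon<1/(2n)$ define the compact convex set
\[
P_\epsilon=\Big\{(\bp,r):\ \sum_{i=1}^n p_i=1,\ \ p_i\geq\epsilon\text{ for all }i,\ \ \epsilon\leq r\leq1-\epsilon\Big\}.
\]
Let $\be_i$ be the $i$th unit vector, and let
\[
\Delta(\bx)=\min_{1\leq i\leq n}\big[U(\bx+\be_i)-U(\bx)\big]
\]
be the smallest gain from one more unit of a good. The function $\Delta$ is continuous and strictly positive on $\R^n_+$, and it does not depend on prices.

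The first proposition finds the prices that an auctioneer confined to $P_\epsilon$ would set.

\begin{proposition}\label{prop:fixed}
For each $0<\epsilon<1/(2n)$ there are $(\bp,r)\in P_\epsilon$ and an invariant distribution $\mu$ at these prices such that
\begin{gather}
(\bq-\bp)\cdot(\bX-\ybar)-(s-r)S\leq0\quad\text{for all }(\bq,s)\in P_\epsilon,\label{eq:vi}\\
\big(\beta(1+r)-1\big)\int\Delta(\bx(a))\,\mu(da)\leq\frac{2}{B}\int V\,d\mu.\label{eq:euler}
\end{gather}
\end{proposition}

Taking $\bq=\bp$ in (\ref{eq:vi}) shows that
\begin{equation}\label{eq:sign}
S>0\ \Longrightarrow\ r=\epsilon,\qquad\qquad S<0\ \Longrightarrow\ r=1-\epsilon.
\end{equation}
The second proposition says that for small $\epsilon$ the auctioneer's constraints are slack.

\begin{proposition}\label{prop:bounds}
There is $\kappa\in(0,1/(2n))$ with the following property. If $0<\epsilon<\kappa$ and $(\bp,r,\mu)$ is as in Proposition \ref{prop:fixed}, then $\kappa\leq r\leq1-\kappa$ and $p_i\geq\kappa$ for all $i$.
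\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $0<\epsilon<\kappa$ and take $(\bp,r,\mu)$ from Proposition \ref{prop:fixed}. Since $\epsilon<r<1-\epsilon$, (\ref{eq:sign}) gives $S=0$. Since every $p_i$ exceeds $\epsilon$, we may put $\bq=\bp+h(\be_i-\be_j)$ and $s=r$ in (\ref{eq:vi}) for small $h$ of either sign. Hence all the coordinates of $\bX-\ybar$ are equal. Their common value is $\bp\cdot(\bX-\ybar)$, which is $rS=0$ by (\ref{eq:walras}).
\end{proof}

\begin{remark}
Inequality (\ref{eq:euler}) is a property of the distribution that we construct, and other invariant distributions may violate it. For example, if $\bY$ is constant, the point mass at $\lb$ is invariant at all prices, and it violates (\ref{eq:euler}) whenever $\beta(1+r)>1$. Starting the agent from zero wealth excludes such distributions. This is why we need no assumption on the riskiness of the endowments.
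\end{remark}

\subsection{Comparison to earlier existence arguments}

The individual tools are classical. The auctioneer goes back to \cite{arrow1954}, and (\ref{eq:vi}) is a variational inequality of the type of \cite{hartman1966}, which we solve by the usual projection argument. Obtaining an invariant distribution as a limit of time averages is the method of \cite{krylov1937}; here the prices change along the sequence. \cite{acemoglu2015} also dispense with uniqueness of the invariant distribution, by using a set-valued fixed point argument. The route through a unique stationary distribution is followed by \cite{acikgoz2018}, by \cite{light2023}, and recently by \cite{ma2026} for a production economy with risk-sensitive agents.

The economic forces behind the bounds on $r$ are also known. \cite{aiyagari1994} observes that under the natural borrowing limit a vanishing interest rate leads to unbounded debt. \cite{chamberlain2000} use the Euler inequality and martingale convergence to show that wealth diverges when $\beta(1+r)>1$, and \cite{stachurski2019} use their argument to bound the equilibrium interest rate. We replace martingale convergence by a finite sum, as in the drift arguments of \citet[Chapter 14]{meyn1993}.

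What we add is the combination of these tools, and in particular the use of one bound on $\int V\,d\mu$ to control all prices. We never compute the limit of excess demand at the boundary. We only examine the prices chosen by the auctioneer, at which aggregate consumption is automatically bounded.

\subsection{Ex-ante heterogeneous agents}

Section 3.5 of \cite{light2023} states an extension to finitely many types $\theta$ with masses $\phi(\theta)>0$. Each type has its own utility function and endowment distribution, and hence its own borrowing limit. A CSE then has one invariant distribution $\mu_\theta$ for each type, and $\bX$, $S$ and $\ybar$ are the $\phi$-weighted sums of $\bX_\theta$, $S_\theta$ and $\ybar_\theta$.

Our proof covers this case when each type satisfies the assumptions of Section 2. In the proof of Proposition \ref{prop:fixed}, follow one agent of each type. This gives (\ref{eq:vi}) for the aggregates and (\ref{eq:euler}) for every type, and (\ref{eq:walras}) holds by summation. In the proof of Proposition \ref{prop:bounds}, Step 1 gives $\|\bX_\theta\|_1\leq K/\phi(\theta)$ and thus a bound on $\int V_\theta\,d\mu_\theta$ for every type. Apply Step 2 to any one type. Apply Step 3 to a type with $S_\theta\geq0$, which exists when $S\geq0$, and let $\kappa$ be the smallest of the finitely many possible constants. The proof of Theorem \ref{thm} is unchanged.

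\section{Final remarks}

The existence of a CSE follows from Brouwer's theorem and three elementary inequalities for the marginal value of wealth. The condition $\beta>1/2$ is used once, to ensure that $\beta(1+r)>1$ for $r$ close to one. The ceiling on savings is part of the model, and our proof uses it; we do not claim that it is slack in equilibrium. We have not considered the uniqueness and comparative statics results that \cite{light2023} gives for CES utility.

\appendix

\section{Appendix}

We rely on four textbook theorems (see, e.g., \cite{aliprantis2006}).
\begin{itemize}\itemsep0pt
\item A contraction of a nonempty complete metric space has a unique fixed point (Banach).
\item The maximum of a continuous function over a continuous correspondence with nonempty compact values is continuous, and so is the maximizer if it is unique (Berge).
\item A continuous map of a nonempty compact convex subset of $\R^k$ into itself has a fixed point (Brouwer).
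\item Every sequence of probability measures on a compact metric space has a weakly convergent subsequence.
\end{itemize}

\subsection{The agents' problem}

Fix $\epsilon$ and let $D$ be the compact set $\{(a,\bp,r):(\bp,r)\in P_\epsilon,\ a\in A(\bp,r)\}$. The first lemma is standard dynamic programming (cf. \citet[Chapter 9]{stokey1989}).

\begin{lemma}\label{lem:dp}
The functions $V$, $g$ and $\bx$ are well defined and continuous on $D$. For fixed prices, $V$ is nonnegative and concave on $[\lb,\infty)$.
\end{lemma}

\begin{proof}
The budget set is the image of the unit simplex under $\boldsymbol{\sigma}\mapsto(c\sigma_i/p_i)_{i}$, so it varies continuously with $(c,\bp)$. By Berge's theorem and the strict concavity of $U$, $u_{\bp}(c)$ and $\bx^*(c,\bp)$ are continuous, and $u_{\bp}$ is strictly concave.

Consider the nonnegative continuous functions on $D$ that are concave in $a$. They form a complete metric space under the supremum norm. The right-hand side of (\ref{eq:bellman}) maps this space into itself. Continuity is preserved by Berge's theorem. Concavity is preserved, on all of $[\lb,\infty)$, because the objective is concave in $(a,b)$ and the graph of $C$ is convex. The map is a contraction with modulus $\beta$, and its fixed point is $V$. The objective is strictly concave in $b$, so $g$ is single-valued and continuous. Hence $\bx$ is continuous too.
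\end{proof}

Let $m(a)$ be the right derivative of $V$ at $a$. It exists by concavity, and it can be $+\infty$ only at $a=\lb$.

\begin{lemma}\label{lem:m}
For all $(a,\bp,r)\in D$:

(i) $0<\Delta(\bx(a))\leq p_i\,m(a)$ for every good $i$;

(ii) $(a-\lb)\,m(a)\leq V(a)$ if $a>\lb$;

(iii) $\beta(1+r)\,\E\,m(a')\leq m(a)+\dfrac{2}{B}\,\E V(a')$.
\end{lemma}

\begin{proof}
(i) An agent with wealth $a+p_i$ can save $g(a)$ and consume $\bx(a)+\be_i$. This and concavity give $\Delta(\bx(a))\leq V(a+p_i)-V(a)\leq p_i\,m(a)$.

(ii) By concavity, $(a-\lb)\,m(a)\leq V(a)-V(\lb)\leq V(a)$.

(iii) Suppose $g(a)<B$. For small $h>0$, an agent with wealth $a+h$ can consume $\bx(a)$ and save $g(a)+h$. Thus
\[
V(a+h)-V(a)\geq\beta\,\E\big[V(a'+(1+r)h)-V(a')\big].
\]
Divide by $h$ and let $h\downarrow0$. Monotone convergence gives $m(a)\geq\beta(1+r)\E\,m(a')$. If instead $g(a)=B$, then $a'-\lb\geq B$, so $m(a')\leq V(a')/B$ by (ii). Since $\beta(1+r)<2$ and both $m$ and $V$ are nonnegative, (iii) holds in either case.
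\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}

For $(\bp,r)\in P_\epsilon$, define the wealth process
\[
a_0=0,\qquad a_{t}=(1+r)g(a_{t-1})+\bp\cdot\bY_{t},
\]
and let $\mu_T$ be the average of the laws of $a_1,\ldots,a_T$. Let $\bX_T$ and $S_T$ be the aggregate consumption and savings of $\mu_T$.

\textbf{Step 1.} \emph{For each $T$ there are prices at which $\mu_T$ satisfies (\ref{eq:vi}).}
By Lemma \ref{lem:dp}, $a_t$ is continuous in $\pi=(\bp,r)$ for each realization of the endowments. By bounded convergence, $F_T(\pi)=(\bX_T-\ybar,-S_T)$ is continuous on $P_\epsilon$. Hence the map that sends $\pi$ to the point of $P_\epsilon$ nearest to $\pi+F_T(\pi)$ is continuous, and by Brouwer's theorem it has a fixed point $\pi_T$. Since $P_\epsilon$ is convex, the nearest point property gives $(\pi-\pi_T)\cdot F_T(\pi_T)\leq0$ for all $\pi\in P_\epsilon$. This is (\ref{eq:vi}). From now on, $\mu_T$ is evaluated at $\pi_T$.

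\textbf{Step 2.} \emph{$\mu_T$ satisfies (\ref{eq:euler}) up to an error $N/T$, where $N$ is the maximum of $V(0)/|\lb|$ over $P_\epsilon$.}
Let $m_t=\E\,m(a_t)$. Parts (ii) and (iii) of Lemma \ref{lem:m} give
\[
m_0\leq N,\qquad\beta(1+r)\,m_t\leq m_{t-1}+\frac{2}{B}\,\E V(a_t).
\]
In particular, every $m_t$ is finite. Averaging over $t=1,\ldots,T$ and using $m_T\geq0$, we obtain
\[
\big(\beta(1+r)-1\big)\int m\,d\mu_T\leq\frac{N}{T}+\frac{2}{B}\int V\,d\mu_T .
\]
We may replace $m(a)$ by $\Delta(\bx(a))$ on the left. If $\beta(1+r)\geq1$, this follows from Lemma \ref{lem:m}(i) and $p_i\leq1$. Otherwise the new left-hand side is negative.

\textbf{Step 3.} \emph{Passing to the limit.}
For every bounded continuous $f:\R\to\R$,
\begin{equation}\label{eq:inv}
\int\big[\E f(a')-f(a)\big]\,\mu_T(da)=\frac{\E f(a_{T+1})-\E f(a_1)}{T}\longrightarrow0 .
\end{equation}
View $\mu_T$ as a probability measure on $D$ whose price coordinate equals $\pi_T$. Along a subsequence, $\pi_T$ converges to some $(\bp,r)\in P_\epsilon$ and these measures converge weakly. The price coordinate of the limit equals $(\bp,r)$, so the limit is a probability measure $\mu$ on $A(\bp,r)$. The functions $\bx$, $g$, $V$, $\Delta\circ\bx$ and the integrand in (\ref{eq:inv}) are all continuous on $D$. Therefore (\ref{eq:inv}) shows that $\mu$ is invariant, and Steps 1 and 2 give (\ref{eq:vi}) and (\ref{eq:euler}). \ \rule{0.5em}{0.5em}

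\subsection{Proof of Proposition \ref{prop:bounds}}

Let $(\bp,r,\mu)$ be as in Proposition \ref{prop:fixed}. None of the constants below depends on $\epsilon$ or on $(\bp,r,\mu)$. Choose $y_{\min},y_{\max}>0$ with $\mathcal{Y}\subseteq[y_{\min},y_{\max}]^n$, so that $y_{\min}\leq\bp\cdot\by\leq y_{\max}$ on $\mathcal{Y}$. For $L>0$, let $\Delta_L>0$ be the minimum of $\Delta$ on $\{\bx\in\R^n_+:\|\bx\|_1\leq L\}$.

\textbf{Step 1.} \emph{Aggregate consumption and $\int V\,d\mu$ are bounded.}
Put $\bq=(1/n,\ldots,1/n)$ and $s=1/2$ in (\ref{eq:vi}). By (\ref{eq:walras}), the result is $\bq\cdot(\bX-\ybar)\leq S/2$. If $S>0$, then $r=\epsilon<1/2$ by (\ref{eq:sign}), so $S\leq B\leq4\ub$. In all cases, therefore,
\[
\|\bX\|_1\leq K:=\|\ybar\|_1+2n\ub .
\]
By Markov's inequality,
\begin{equation}\label{eq:markov}
\mu\{a:\|\bx(a)\|_1>L\}\leq K/L\quad\text{for all }L>0.
\end{equation}
Now integrate $V(a)=U(\bx(a))+\beta\,\E V(a')$. Invariance and Jensen's inequality give
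\begin{equation}\label{eq:W}
\int V\,d\mu=\frac{\int U(\bx(a))\,\mu(da)}{1-\beta}\leq\frac{U(\bX)}{1-\beta}\leq W:=\frac{U(K,\ldots,K)}{1-\beta}.
\end{equation}

\textbf{Step 2.} \emph{$r$ is bounded away from one.}
By (\ref{eq:markov}) with $L=2K$, we have $\int\Delta(\bx(a))\,\mu(da)\geq\Delta_{2K}/2$. Hence (\ref{eq:euler}) and (\ref{eq:W}) imply
\[
\big(\beta(1+r)-1\big)\,\Delta_{2K}\leq\frac{4W}{\ub}\,(1-r)^2 ,
\]
an inequality that is trivial when $\beta(1+r)<1$. Both sides are continuous in $r$, and the inequality fails at $r=1$ because $\beta>1/2$. Thus $r\leq\overline{r}$ for some constant $\overline{r}<1$.

\textbf{Step 3.} \emph{If $\epsilon<1-\overline{r}$, then $r$ and every $p_i$ are bounded away from zero.}
In this case $r<1-\epsilon$, so $S\geq0$ by (\ref{eq:sign}). Hence $\int a\,d\mu=(1+r)S+\bp\cdot\ybar\geq0$. The function
\[
z(a)=r(a-\lb)=ra+\min_{\by\in\mathcal{Y}}\bp\cdot\by
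\]
therefore satisfies
\[
\int z\,d\mu\geq y_{\min},\qquad 0\leq z\leq H:=\frac{2\ub}{(1-\overline{r})^2}+2y_{\max}\quad\text{on }A.
\]
Let $L=2HK/y_{\min}$. By (\ref{eq:markov}), the set where $\|\bx(a)\|_1>L$ contributes at most $y_{\min}/2$ to $\int z\,d\mu$. Its complement, on which $\Delta(\bx(a))\geq\Delta_L$, thus contributes at least $y_{\min}/2$.

Parts (i) and (ii) of Lemma \ref{lem:m} give $z(a)\Delta(\bx(a))\leq r\,p_iV(a)$ for $a>\lb$, and this also holds at $a=\lb$, where $z=0$. Integrating and using (\ref{eq:W}), we obtain
\[
\frac{y_{\min}\Delta_L}{2}\leq\int z(a)\Delta(\bx(a))\,\mu(da)\leq r\,p_i\,W\qquad\text{for every }i.
\]
Since $r\leq1$ and $p_i\leq1$, both $r$ and $p_i$ are at least $y_{\min}\Delta_L/(2W)$. The proposition follows with
\[
\kappa=\min\Big\{1-\overline{r},\ \frac{y_{\min}\Delta_L}{2W},\ \frac{1}{3n}\Big\}.\quad\rule{0.5em}{0.5em}
\]

\begin{thebibliography}{99}

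\bibitem[Acemoglu and Jensen(2015)]{acemoglu2015}
Acemoglu, D. and M.~K. Jensen (2015): ``Robust comparative statics in large dynamic economies,'' \emph{Journal of Political Economy}, 123, 587--640.

\bibitem[A\c{c}{\i}kg\"{o}z(2018)]{acikgoz2018}
A\c{c}{\i}kg\"{o}z, \"{O}.~T. (2018): ``On the existence and uniqueness of stationary equilibrium in Bewley economies with production,'' \emph{Journal of Economic Theory}, 173, 18--55.

\bibitem[Aiyagari(1994)]{aiyagari1994}
Aiyagari, S.~R. (1994): ``Uninsured idiosyncratic risk and aggregate saving,'' \emph{Quarterly Journal of Economics}, 109, 659--684.

\bibitem[Aliprantis and Border(2006)]{aliprantis2006}
Aliprantis, C.~D. and K.~C. Border (2006): \emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}, Springer.

\bibitem[Arrow and Debreu(1954)]{arrow1954}
Arrow, K.~J. and G. Debreu (1954): ``Existence of an equilibrium for a competitive economy,'' \emph{Econometrica}, 22, 265--290.

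\bibitem[Bewley(1986)]{bewley1986}
Bewley, T. (1986): ``Stationary monetary equilibrium with a continuum of independently fluctuating consumers,'' in \emph{Contributions to Mathematical Economics in Honor of G\'{e}rard Debreu}, North-Holland.

\bibitem[Chamberlain and Wilson(2000)]{chamberlain2000}
Chamberlain, G. and C.~A. Wilson (2000): ``Optimal intertemporal consumption under uncertainty,'' \emph{Review of Economic Dynamics}, 3, 365--395.

\bibitem[Hartman and Stampacchia(1966)]{hartman1966}
Hartman, P. and G. Stampacchia (1966): ``On some non-linear elliptic differential-functional equations,'' \emph{Acta Mathematica}, 115, 271--310.

\bibitem[Huggett(1993)]{huggett1993}
Huggett, M. (1993): ``The risk-free rate in heterogeneous-agent incomplete-insurance economies,'' \emph{Journal of Economic Dynamics and Control}, 17, 953--969.

\bibitem[Krylov and Bogolyubov(1937)]{krylov1937}
Krylov, N. and N. Bogolyubov (1937): ``La th\'{e}orie g\'{e}n\'{e}rale de la mesure dans son application \`{a} l'\'{e}tude des syst\`{e}mes dynamiques de la m\'{e}canique non lin\'{e}aire,'' \emph{Annals of Mathematics}, 38, 65--113.

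\bibitem[Light(2023)]{light2023}
Light, B. (2023): ``General equilibrium in a heterogeneous-agent incomplete-market economy with many consumption goods and a risk-free bond,'' \emph{Operations Research}, 71, 1093--1111. arXiv:1906.06810.

\bibitem[Ma et~al.(2026)]{ma2026}
Ma, Q., J. Stachurski, and B. Wu (2026): ``Risk sensitivity and stationary equilibrium in incomplete markets,'' arXiv:2610.30956.

\bibitem[Meyn and Tweedie(1993)]{meyn1993}
Meyn, S.~P. and R.~L. Tweedie (1993): \emph{Markov Chains and Stochastic Stability}, Springer.

\bibitem[Rabault(2002)]{rabault2002}
Rabault, G. (2002): ``When do borrowing constraints bind? Some new results on the income fluctuation problem,'' \emph{Journal of Economic Dynamics and Control}, 26, 217--245.

\bibitem[Stachurski and Toda(2019)]{stachurski2019}
Stachurski, J. and A.~A. Toda (2019): ``An impossibility theorem for wealth in heterogeneous-agent models with limited heterogeneity,'' \emph{Journal of Economic Theory}, 182, 1--24.

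\bibitem[Stokey and Lucas(1989)]{stokey1989}
Stokey, N.~L. and R.~E. Lucas, with E.~C. Prescott (1989): \emph{Recursive Methods in Economic Dynamics}, Harvard University Press.

\end{thebibliography}

\end{document}
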